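\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Hplus}{\mathrm{H}^+}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ext}{\operatorname{ext}}

\title{\bf Bauer--Furuta invariants of Galois coverings:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
Szymik has shown that the equivariant Bauer--Furuta invariant of a Galois covering determines the ordinary invariants of all quotients. For a group of prime order~$p$, in degree zero, it is in turn determined by them, and they satisfy a congruence mod~$p$. We give an elementary proof. An induction along a flag in the index of the Dirac operator shows that the group which contains the invariant is generated by $p+1$ explicit maps. The determination, the congruence, and a formula for the invariant are then read off from the degrees of these maps.
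\end{abstract}

\section*{\bf Introduction}

Let a finite group $G$ act freely on a 4-manifold $X$, preserving a complex spin structure $\sigma$ up to isomorphism. In~\cite{Szymik:Galois}, Szymik refines the Bauer--Furuta invariant $m(X,\sigma)$ to an equivariant invariant $m_G(X,\sigma)$, and recovers the invariants of the quotients of $X$ from it (Theorem~3.3 there). This direction is formal. The substantial direction is the converse in degree zero (Theorem~5.1 there). If $G$ has prime order $p$ and $b^+(X/G)\geqslant2$, then $m_G(X,\sigma)$ is determined by the ordinary invariants of $\sigma$ and of the structures $\sigma_1,\dots,\sigma_p$ on $X/G$ to which $\sigma$ descends. These invariants are integers, and
\begin{displaymath}
  m(X,\sigma)\equiv m(X/G,\sigma_1)+\dots+m(X/G,\sigma_p)\mod p.
\end{displaymath}
We prove both theorems, and our purpose is to simplify the proof of the second.

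The original proof divides out the circle action, transports the comparison map to a complex projective space, and applies the stable equivariant Hopf theorem of~\cite{Szymik:Hopf}. That theorem holds for a large class of semi-free manifolds. Its proof uses a comparison of cellular spectral sequences, a spectral sequence in group cohomology, localisation in Borel cohomology, and the splitting theorem of equivariant stable homotopy theory. As is pointed out there, the classical equivariant Hopf theorem~\cite[II.4]{tomDieck} does not cover disconnected fixed point sets, which occur here. The congruence has also been obtained from equivariant perturbations by Ruan and Wang~\cite{RuanWang} for $p=2$ and by Nakamura~\cite{Nakamura:Free,Nakamura:Equality}, and Baraglia~\cite{Baraglia} has extended it to all finite groups. Those results concern the Seiberg--Witten numbers and do not identify the class $m_G(X,\sigma)$.

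The proof below needs none of these tools. We keep the circle action, so that the source of the invariant remains the sphere of a vector space, and we build that space one complex line at a time. Only the last $p$ lines matter. Each of them contributes one generator, given by the formula
\begin{displaymath}
  (z,v)\longmapsto(\log|z|,\,v/z),
\end{displaymath}
and the very last contributes a second one. No relations have to be computed, because the degrees of the $p+1$ generators are visibly independent. Apart from the definition of the invariants and the formal properties of stable maps, we use the non-equivariant index theorem, the existence of equivariant cell structures on spheres, and the groups $\pi_k(S^n)$ for $k\leqslant n$.

The ingredients have precedents. Modulo the circle, the maps just displayed are the collapse maps which Szymik uses at the end of~\cite{Szymik:Hopf} to find the congruence, once the group has been computed. Flags are the standard source of cells in equivariant projective spaces, see Lewis~\cite{Lewis} and~\cite{BDK}. Fundamental cells and explicit generators for abelian group actions are a theme of the degree theory of Ize and Vignoli~\cite{IzeVignoli}. Proposition~\ref{prop:prime} is a classical fact, an easy case of the circle of ideas around Segal's theorem on the Burnside ring~\cite{Segal}, and we include its proof.

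Section~1 contains the input from gauge theory. It follows~\cite{Szymik:Galois}, and Theorem~\ref{thm:fixed} is the first of the two theorems. Section~2 proves three elementary facts about maps between spheres. Section~3 contains the induction, Proposition~\ref{prop:generators}, and the second theorem, Theorem~\ref{thm:main}. The results of~\cite{Szymik:Galois} on localisation and on degree one are neither used nor reproved.

Throughout, $X$ is a closed, connected, oriented 4-manifold with $b^1=0$, and $G$ is a finite group which acts smoothly, freely, and preserving the orientation. We write $\TT$ for the circle group and $S^A$ for the one-point compactification of a representation $A$, with base point $\infty$. For a compact Lie group $\Gamma$, the group $[M,N]^\Gamma$ of stable maps is the colimit of the sets of pointed $\Gamma$-homotopy classes of maps $S^U\wedge M\to S^U\wedge N$, where $U$ runs through the finite-dimensional subrepresentations of a universe~\cite{LMS}. The universe is the one given by the target of the monopole map, or its restriction to a subgroup.

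\section{\bf Galois symmetries}

This section recalls the invariants, identifies their fixed points, and describes the representations which occur in degree zero.

\subsection{The invariants}

Let $\sigma$ be a complex spin structure on $X$ with $g^*\sigma\cong\sigma$ for all $g$ in $G$. Choose a $G$-invariant metric, and a connection with harmonic curvature on the determinant line. Since $b^1=0$, the connection is unique up to gauge equivalence. The lifts to $\sigma$ of the elements of $G$ which preserve it therefore form a central extension
\begin{displaymath}
  1\longrightarrow\TT\longrightarrow\GG\longrightarrow G\longrightarrow1.
\end{displaymath}
The monopole map $\mu\colon\mathcal U\to\mathcal V$ is a $\GG$-map between Sobolev spaces of spinors and imaginary forms. It is given by
\begin{displaymath}
  \mu(\phi,\alpha)=\bigl(D\phi+\alpha\phi,\;F^++\mathrm d^+\alpha-\phi^2,\;[\mathrm d^*\alpha]\bigr),
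\end{displaymath}
where $D$ and $F$ are the Dirac operator and the curvature of the connection, and the last entry is a function modulo constants. The circle acts by scalars on spinors and trivially on forms. The linear part $\lambda$ of $\mu$ has kernel $\Ker(D)$ and cokernel $\Cok(D)\oplus\Hplus(X)$.

The construction of Bauer and Furuta~\cite[Section~2]{BauerFuruta} is as follows. Let $E\subset\mathcal V$ be a finite-dimensional invariant subspace which is large, meaning that it contains a certain finite-dimensional subspace depending on $\mu$. Then $\mu$ maps $S^{\lambda^{-1}E}$ into the complement in $S^{\mathcal V}$ of the unit sphere of $E^\perp$, and this complement deformation retracts equivariantly onto $S^E$. The stable class of the resulting map $S^{\lambda^{-1}E}\to S^E$ is independent of $E$. It is the equivariant invariant
\begin{displaymath}
  m_G(X,\sigma)\in[S^{\Ker(\lambda)},S^{\Cok(\lambda)}]^\GG.
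\end{displaymath}
Its restriction to $\TT$ is, by definition, the ordinary invariant $m(X,\sigma)$.

\subsection{Fixed points}

Let $K$ be a subgroup of $\GG$ with $K\cap\TT=1$, and let $H$ be its image in $G$. Then $\sigma/K$ is a complex spin structure on $X/H$ which pulls back to $\sigma$. Every such structure arises in this way: give it a connection with harmonic curvature, identify its pullback with $\sigma$ so that the connections agree, and let $K$ consist of the deck transformations.

The Weyl group $N_\GG(K)/K$ acts on $\sigma/K$. It is the group of all connection-preserving lifts of elements of $N_G(H)/H$, since such a lift pulls back to an element of $\GG$ which normalises $K$.

\begin{thm}\label{thm:fixed}
Passage to $K$-fixed points sends $m_G(X,\sigma)$ to the $N_\GG(K)/K$-equivariant invariant of $(X/H,\sigma/K)$. In particular, $m_G(X,\sigma)$ determines all the ordinary invariants $m(X/H,\sigma/K)$.
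\end{thm}

\begin{proof}
Pullback identifies the spinors and forms on $X/H$ with the $K$-invariant ones on $X$, multiplying norms by a constant. The formula for $\mu$ is local, so $\mu^K$ is the monopole map of the quotient. Choose $E$ large for $\mu$ and such that $E^K$ is large for $\mu^K$. We have $(\lambda^{-1}E)^K=(\lambda^K)^{-1}(E^K)$, and $(E^\perp)^K$ is the orthogonal complement of $E^K$ in $\mathcal V^K$. Hence the $K$-fixed part of the representative defined by $E$ is the representative defined by $E^K$.
\end{proof}

\subsection{Indices}\label{sec:indices}

From now on, the order of $G$ is a prime $p$. As $\TT$ is central and divisible, a generator of $G$ has a lift of order $p$, and $\GG\cong\TT\times G$. There are thus $p$ characters $L_1,\dots,L_p$ of $\GG$ which restrict to the identity of $\TT$. We regard each as an action on $\Cset$. For every $j$,
\begin{equation}\label{eq:regular}
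  L_j\otimes\Cset G\cong L_1\oplus\dots\oplus L_p.
\end{equation}
The kernels $G_j$ of the $L_j$ are exactly the subgroups of $\GG$ which project isomorphically onto $G$. We put $\sigma_j=\sigma/G_j$.

Let $P$ be an elliptic operator between complex bundles on $X/G$. The isotypical parts of its pullback to $X$ are the twists of $P$ by the flat line bundles associated with the characters of $G$. These bundles have Chern character $1$, so all the twists have the same index~\cite{AtiyahSinger}. The $G$-index of the pullback is therefore $\ind(P)\cdot[\Cset G]$. Apply this to the Dirac operator of $\sigma_1$, whose index we call $a$, and to the complexification of $(\mathrm d^*,\mathrm d^+)\colon\Omega^1\to\Omega^0\oplus\Omega^+$. With $b=b^+(X/G)$, the result is
\begin{displaymath}
  [\Ker(D)]-[\Cok(D)]=a\,[L_1\oplus\dots\oplus L_p],
  \qquad
  \Rset\oplus\Hplus(X)\cong(b+1)\Rset G.
\end{displaymath}

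The \emph{degree} of $\sigma$ is the expected dimension $2\ind(D)-b^+(X)-1=p(2a-b-1)$ of its moduli space. Assume that it is zero and that $b\geqslant2$. Then $2a=b+1$ and $a\geqslant2$. Write $a\Cset G=\Cset\oplus Z$, and set
\begin{equation}\label{eq:VW}
  V=a(L_1\oplus\dots\oplus L_p),\qquad W=\Rset\oplus Z,
\end{equation}
with $\TT$ acting trivially on $W$. We can fix a complex linear $\GG$-isomorphism $\Ker(D)\cong\Cok(D)\oplus V$ and a real $G$-isomorphism $\Hplus(X)\cong W$. After cancelling $\Cok(D)$, we have
\begin{displaymath}
  m_G(X,\sigma)\in[S^V,S^W]^\GG.
\end{displaymath}

The complex structure of $Z$ orients both $\Hplus(X)\cong\Rset\oplus Z$ and $\Hplus(X/G)\cong\Rset\oplus Z^G$. These are the orientations with which the ordinary invariants will be read as integers. For odd $p$, another choice of the isomorphism reverses both or neither of them, because a $G$-automorphism of a representation without trivial summands has positive determinant. For $p=2$, signs do not affect the congruence.

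\section{\bf Maps between spheres}

This section provides a vanishing criterion and an exact sequence, and then treats the groups $\TT$ and $G$ separately.

\subsection{Cells and lines}

\begin{prop}\label{prop:vanishing}
Let $A$ and $B$ be representations of a compact Lie group $\Gamma$. If $\dim A^K<\dim B^K$ for all closed subgroups $K$, then $[S^A,S^B]^\Gamma=0$.
\end{prop}

\begin{proof}
Consider a $\Gamma$-map $S^{U\oplus A}\to S^{U\oplus B}$. Its source is a finite $\Gamma$-CW-complex, like every compact smooth $\Gamma$-manifold~\cite{Illman}. A cell $\Gamma/K\times D^k$ has $k\leqslant\dim(U\oplus A)^K$, and the obstruction to extending a null-homotopy over it lies in $\pi_k(S^{(U\oplus B)^K})=0$.
\end{proof}

Now let $\Gamma$ be $\TT$ or $\GG$. Let $L$ be a character which restricts to the identity of $\TT$, let $K$ be its kernel, and let $A$ be any representation. We call the $K$-equivariant embedding
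\begin{displaymath}
  \Rset\oplus A\longrightarrow L\oplus A,\qquad(r,v)\longmapsto e^r(1,v)
\end{displaymath}
the \emph{slice}. Its image is the fibre over $1$ of the $\Gamma$-map $(z,v)\mapsto z/|z|$ from the complement of $A$ to the circle $\Gamma/K$. Hence $S^{L\oplus A}/S^A\cong\Gamma_+\wedge_KS^{\Rset\oplus A}$, and $\Gamma$-maps out of this quotient are the same as $K$-maps out of $S^{\Rset\oplus A}$. The exact sequence of the pair $(S^{L\oplus A},S^A)$ thus reads
\begin{equation}\label{eq:line}
  [S^{\Rset\oplus A},N]^\Gamma\longrightarrow
  [S^{\Rset\oplus A},N]^K\stackrel{\ext}{\longrightarrow}
  [S^{L\oplus A},N]^\Gamma\longrightarrow
  [S^A,N]^\Gamma.
\end{equation}
Here $\ext$ is equivariant extension: a $\Gamma$-map which is constant on $S^A$ is $\ext$ of its restriction to the slice.

\subsection{The circle group}

We recall how the ordinary invariants become integers. Let $\TT$ act by scalars on $\Cset^n=\Cset\oplus\Cset^{n-1}$ and trivially on $\Rset^{2n-1}=\Rset\oplus\Cset^{n-1}$. The formula
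\begin{equation}\label{eq:tau}
  \tau(z,v)=(\log|z|,\,v/z)
\end{equation}
defines a proper $\TT$-map on the open set where $z\neq0$. Sending the rest to $\infty$, we obtain a $\TT$-map $\tau\colon S^{\Cset^n}\to S^{2n-1}$. Its restriction to the slice is the identity.

\begin{prop}\label{prop:circle}
For $n\geqslant2$ there is an isomorphism
\begin{displaymath}
  \#\colon[S^{\Cset^n},S^{2n-1}]^\TT\longrightarrow\Zset
\end{displaymath}
such that $\#(h\tau)=\deg(h)$ for every pointed self-map $h$ of $S^{2n-1}$.
\end{prop}

\begin{proof}
Take $A=\Cset^{n-1}$ and $N=S^{2n-1}$ in~\eqref{eq:line}. The second group is $\Zset$ by the degree, and $\ext(h)=h\tau$, so it suffices to show that the outer groups vanish. The last one does by Proposition~\ref{prop:vanishing}. By~\eqref{eq:line} for $A=\Rset\oplus\Cset^{n-2}$, the first one lies between $[S^{2n-2},S^{2n-1}]$ and $[S^{\Rset\oplus\Cset^{n-2}},S^{2n-1}]^\TT$, and these vanish by the same proposition.
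\end{proof}

Since $\mathrm{GL}_n(\Cset)$ and $\mathrm{GL}^+_{2n-1}(\Rset)$ are connected, $\#$ depends only on the complex structure of the source and the orientation of the target. The map $\tau$ has a single transverse circle of zeros, so $\#$ is the signed count by which Bauer and Furuta~\cite{BauerFuruta} recover the Seiberg--Witten invariant.

\subsection{Groups of prime order}

A non-trivial irreducible real representation $I$ of $G$ contains $p$ open \emph{sectors} which $G$ permutes freely. If $p$ is odd, $I$ is a plane, and they are the components of the complement of an orbit of closed rays. If $p=2$, they are the two open half-lines.

Let $W$ be as in~\eqref{eq:VW}. Write $W=W'\oplus I$ for such an $I$, and choose a sector $c$ and an orientation preserving homeomorphism $c\to I$. Its product with the identity of $W'$ extends to a $G$-map
\begin{displaymath}
  t\colon S^W\longrightarrow S^W
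\end{displaymath}
which sends everything outside the $p$ translates of $W'\times c$ to $\infty$. Conjugation by an element of $G$ does not change the degree of a homeomorphism, so $t$ preserves the orientation on each translate. Thus $t$ has degree $p$, and it is constant on $S^{W^G}$.

\begin{prop}\label{prop:prime}
Let $A$ be a subrepresentation of $W$ which contains $W^G$. If $A\neq W$, the group $[S^A,S^W]^G$ is generated by the inclusion. If $A=W$, it is generated by the identity and $t$.
\end{prop}

\begin{proof}
The degree on the fixed spheres is additive, and it is $1$ for the inclusion. After subtracting a multiple of the inclusion, a given class is therefore represented by a $G$-map $f\colon S^{U\oplus A}\to S^{U\oplus W}$, with $U^G\neq0$, such that $f^G$ has degree zero. Then $f^G$ is null-homotopic. Let $n=\dim(U\oplus W)$.

Build $U\oplus A$ from its fixed subspace by adding irreducible summands one at a time. Adding one to a subspace $B$ attaches to $S^B$ a free orbit of cells $B\times(\text{ray})$, if $p$ is odd, and then a free orbit of cells $B\times(\text{sector})$. The null-homotopy extends equivariantly over the free cells of dimension $k<n$, since $\pi_k(S^n)=0$. If $A\neq W$, there are no other cells.

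If $A=W$, add the summand $I$ last. Then only the orbit of the $n$-cell $U\times W'\times c$ remains, and up to homotopy $f$ factors through the collapse $S^{U\oplus W}\to G_+\wedge S^n$ onto this orbit. The $G$-maps from $G_+\wedge S^n$ to $S^{U\oplus W}$ are classified by their degree on one sphere, and the suspension of $t$ has degree $1$ there. So the class of $f$ is a multiple of $t$.
\end{proof}

\section{\bf Degree zero}

Let $V$ and $W$ be as in~\eqref{eq:VW}. We first find generators of $[S^V,S^W]^\GG$, and then compute their ordinary invariants.

\subsection{Generators}

Consider the flag $V_0\subset V_1\subset\dots\subset V_p=V$ given by
\begin{displaymath}
  V_0=(a-1)(L_1\oplus\dots\oplus L_p),\qquad V_j=L_j\oplus V_{j-1}.
\end{displaymath}
By~\eqref{eq:regular}, the orthogonal complement in $V$ of the line added at step $j$ is isomorphic to $L_j\otimes Z$. Choose a complex linear $\GG$-isomorphism between them. In the resulting coordinates $V=L_j\oplus(L_j\otimes Z)$, formula~\eqref{eq:tau} defines a $\GG$-map
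\begin{displaymath}
  \tau_j\colon S^V\longrightarrow S^{\Rset\oplus Z}=S^W,
\end{displaymath}
because the character $L_j$ cancels in $v/z$. As $\TT$ acts trivially on $W$, the composite $t\tau_p$ is a $\GG$-map as well.

\begin{prop}\label{prop:generators}
The group $[S^V,S^W]^\GG$ is generated by $\tau_1,\dots,\tau_p$ and $t\tau_p$.
\end{prop}

\begin{proof}
The group $G_j\cong G$ acts trivially on $L_j$, so the $j$-th coordinates identify $\Rset\oplus V_{j-1}$, as a representation of $G_j$, with a subrepresentation $A_j$ of $W$. It contains $W^G$, since $V_{j-1}$ contains the other $a-1$ copies of $L_j$ in $V$. It equals $W$ precisely when $j=p$.

Every class $f$ restricts to zero on $S^{V_0}$, by Proposition~\ref{prop:vanishing}. Indeed, a subgroup $K$ which meets $\TT$ non-trivially has $V_0^K=0$ and $W^K\neq0$. Any other subgroup lies in some $G_j$, and then $\Rset\oplus V_0$ embeds $K$-equivariantly into $W$.

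Suppose now that $f$ restricts to zero on $S^{V_{j-1}}$. By~\eqref{eq:line}, its restriction to $S^{V_j}$ is $\ext(h)$ for some $h$ in $[S^{A_j},S^W]^G$. By Proposition~\ref{prop:prime}, $h$ is a multiple of the inclusion, plus a multiple of $t$ if $j=p$. The restriction of $\tau_j$ to $S^{V_j}$ is constant on $S^{V_{j-1}}$ and is the inclusion on the slice, so it is $\ext$ of the inclusion. In the same way, $t\tau_p=\ext(t)$. Subtracting from $f$ a multiple of $\tau_j$, and one of $t\tau_p$ if $j=p$, we therefore obtain a class which restricts to zero on $S^{V_j}$. After the step $j=p$, the remaining class is zero.
\end{proof}

\subsection{The ghost map}

A class $f$ in $[S^V,S^W]^\GG$ has an underlying $\TT$-equivariant class, and it has fixed point classes $f^{G_j}$ in $[S^{aL_j},S^{W^G}]^\TT$. Proposition~\ref{prop:circle} applies to these with $n=ap$ and $n=a$, respectively. The \emph{ghost map} of~\cite{Szymik:Galois} is the homomorphism
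\begin{displaymath}
  [S^V,S^W]^\GG\longrightarrow\Zset\oplus\Zset^p,\qquad
  f\longmapsto\bigl(\#f;\;\#f^{G_1},\dots,\#f^{G_p}\bigr).
\end{displaymath}

Both $\tau_j$ and its $G_j$-fixed part are instances of the map $\tau$. For $k\neq j$, the $G_k$-fixed part of $\tau_j$ is constant, since the coordinate $z$ in $L_j$ vanishes on $V^{G_k}=aL_k$. Recall also that $t$ has degree $p$ and is constant on $S^{W^G}$. If $e_1,\dots,e_p$ is the standard basis of $\Zset^p$, the ghost map is thus given on the generators by
\begin{equation}\label{eq:values}
  \tau_j\longmapsto(1;e_j),\qquad t\tau_p\longmapsto(p;0).
\end{equation}

\begin{thm}\label{thm:main}
Let $G$ be a group of prime order $p$ which acts freely on $X$, with $b^+(X/G)\geqslant2$, and let $\sigma$ be a $G$-invariant complex spin structure of degree zero. Then the ordinary invariants $m=m(X,\sigma)$ and $m_j=m(X/G,\sigma_j)$, read as integers with the orientations of Section~\ref{sec:indices}, satisfy
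\begin{displaymath}
  m\equiv m_1+\dots+m_p\mod p.
\end{displaymath}
They determine the equivariant invariant, which is
\begin{displaymath}
  m_G(X,\sigma)=m_1\tau_1+\dots+m_p\tau_p+\frac{m-(m_1+\dots+m_p)}{p}\;t\tau_p.
\end{displaymath}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:generators}, there are integers $n_0,\dots,n_p$ with
\begin{displaymath}
  m_G(X,\sigma)=n_1\tau_1+\dots+n_p\tau_p+n_0\,t\tau_p.
\end{displaymath}
Apply the ghost map. The left hand side gives $(m;m_1,\dots,m_p)$ by Theorem~\ref{thm:fixed}. Comparison with~\eqref{eq:values} yields $m_j=n_j$ and $m=n_1+\dots+n_p+pn_0$.
\end{proof}

The argument also recovers Szymik's description of the whole group. The vectors in~\eqref{eq:values} are a basis of the lattice of all $(x;y_1,\dots,y_p)$ with $x\equiv y_1+\dots+y_p$ mod $p$. The ghost map is therefore an isomorphism onto this lattice, and the $p+1$ generators are a basis of $[S^V,S^W]^\GG$.

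\begin{example}
Consider the double covering $E(4)\to E(2)_{2,2}$ of elliptic surfaces, and let $\sigma$ come from the spin structure on $E(4)$. For $p=2$, the isomorphism $\Hplus(X)\cong W$ can be chosen to induce any given pair of orientations. With the signs used in~\cite[Section~5.2]{Szymik:Galois}, the Seiberg--Witten invariants are $m=-2$ and $m_1=m_2=1$. The equivariant invariant is then $\tau_1+\tau_2-2\,t\tau_2$.
\end{example}

\end{document}
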